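\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\ma}{\mathsf{Max}}
\newcommand{\mi}{\mathsf{Min}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\rwd}{\mathsf{rwd}}
\newcommand{\park}{\mathsf{park}}
\newcommand{\upd}{\mathsf{upd}}
\newcommand{\nxt}{\mathsf{next}}
\newcommand{\MeanInf}{\mathsf{MeanInf}}
\newcommand{\MeanSup}{\mathsf{MeanSup}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\para}[1]{\smallskip\noindent{\em #1}}
\newcommand{\defn}[1]{\smallskip\noindent{\bf #1}}

\begin{document}

\title{\bf Stochastic Games with Generalized Mean-Payoff Objectives:\\ A Short Proof of coNP-Completeness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In a perfect-information stochastic game with a generalized mean-payoff objective, a player tries to keep several long-run averages nonnegative at once. Chatterjee and Doyen showed that it is coNP-complete to decide whether a finite-memory strategy achieves this with a given probability. The hard step is that the opponent has a memoryless optimal strategy. The known proofs of this step construct subgame-perfect strategies and then proceed by induction on the game. We give a proof that does neither. The player simulates one Markov chain for each memoryless strategy of the opponent, and advances one chain per round. The sum of the winning probabilities of the chains is constant in expectation, and the strategy is optimal if it starts where the paused chains contribute most to that sum. The argument applies to all prefix-independent shuffle-closed objectives. The complete proof uses only textbook facts on Markov chains, reachability, and linear programming.
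\end{abstract}

\section{Introduction}

A controller often has to meet several long-run requirements together, in an environment that is partly hostile and partly random. The standard model is a stochastic game on a finite graph between the controller, player~$\ma$, and the environment, player~$\mi$. States carry reward vectors, and the \emph{generalized mean-payoff objective} requires the long-run average reward to be nonnegative in every dimension.

\para{Computational question.}
Given a game, an initial state, and a rational~$\lambda$, does player~$\ma$ have a randomized finite-memory strategy that meets the objective with probability at least~$\lambda$, whatever player~$\mi$ does? The main theorem of Chatterjee and Doyen~\cite[Theorem~5]{CD16} is that this problem is coNP-complete, whether averages are taken as $\liminf$ or as $\limsup$.

\para{Previous proofs.}
Membership in coNP rests on a determinacy result: against finite-memory strategies, player~$\mi$ has an optimal strategy that is pure and memoryless~\cite[Theorems~1 and~4]{CD16}. One guesses this strategy and solves the remaining Markov decision process (MDP). In~\cite{CD16} the determinacy result takes three stages.
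\begin{enumerate}
\item Optimal finite-memory strategies for player~$\ma$ are obtained from general theorems on prefix-independent games~\cite{Cha07,GH10}.
\item They are made subgame-perfect by repeated rewiring of the memory, justified by an analysis of value classes, end-components, and a linear program.
\item An induction on the states of player~$\mi$ splits the game and merges subgame-perfect strategies of the parts. For the technical steps,~\cite{CD16} refers to Gimbert and Kelmendi~\cite{GK23}.
\end{enumerate}
The half-positionality and finite-memory transfer theorems of~\cite{GK23} also rest on subgame-perfect strategies and induction on the game. The transfer theorem of Mayr, Schewe, Totzke, and Wojtczak~\cite{MSTW21} uses a recursion based on the reset strategies of~\cite{GK23}.

\para{Our contributions.}
We replace the three stages by an observation on words (Lemma~\ref{lem:tree}) and one computation of an expectation (Lemma~\ref{lem:lift}). This proves the determinacy result for all prefix-independent shuffle-closed objectives (Theorem~\ref{theo:general}). We then derive the main theorem, for both kinds of average and every threshold (Theorems~\ref{theo:mp} and~\ref{theo:conp}). The MDP algorithm and the hardness reduction are the known ones, and we prove them here so that no result on games is imported. Section~\ref{sec:inf} shows that the same argument handles infinite memory.

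Two points of scope should be noted. First, players see each other's actions. The proof in~\cite{CD16} uses this too, and Remark~\ref{rem:visible} shows that the determinacy result is false otherwise. Second, our strategy for player~$\ma$ has doubly exponential memory. The memory bounds of~\cite[Theorems~2 and~6]{CD16} play no role in the complexity result, and we do not reprove them.

\para{Key technical insights.}
For each memoryless strategy~$\pi$ of player~$\mi$, fix a best response of player~$\ma$, and place a token on the resulting Markov chain.
\begin{itemize}
\item Every play can be produced by moving one token at a time. One token follows the play, and the others are parked at states of player~$\mi$. When he contradicts the moving token, a token that agrees with him is waiting at that very state.
\item The sum of the winning probabilities of all tokens is constant in expectation. We start with the parked tokens holding as much of this sum as they ever can. They can then never gain at the expense of the moving token, so player~$\ma$ wins with at least the probability of the token she started with.
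\end{itemize}

\para{Related works.}
Pausing one simulation to resume another is the idea behind edge induction~\cite{GZ05,Kop06,GK23}, and the trees of Lemma~\ref{lem:tree} come from unrolling that induction. The strategy of~\cite{GK23} already reserves memory for each memoryless strategy of the opponent; see Dantam and Mayr~\cite{DM26} for an account and for lower bounds. Le~Roux~\cite{LR18} interleaves plays of finitely many one-player games in a non-stochastic concurrent setting. For multi-energy games, the initial credits of a running and a paused simulation are added in~\cite{VCDHRR15}. What is new, to our knowledge, is to add up winning probabilities and to start from an extremal configuration. This step is what makes subgame perfection and induction unnecessary. The MDP algorithm is that of~\cite{CD16}, which adapts Kosaraju and Sullivan~\cite{KS88}, and the hardness reduction is from~\cite{VCDHRR15}.

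\section{Definitions}\label{sec:def}

\defn{Stochastic games.}
Let $\Delta(X)$ denote the probability distributions on a finite set~$X$. A \emph{stochastic game}~$\GG$ has a finite set of states $S=S_{\ma}\uplus S_{\mi}$, a finite set of actions~$A$, and a transition function $\delta:S\times A\to\Delta(S)$. In round~$n$ the owner of the current state~$s_n$ picks an action~$a_n$, and $s_{n+1}$ is drawn from $\delta(s_n,a_n)$. The states in the support of $\delta(s,a)$ are the \emph{$a$-successors} of~$s$. In complexity statements, all numbers are rationals written in binary.

\defn{Strategies.}
A strategy of player~$\ma$ is a function $\sigma:(SA)^*S_{\ma}\to\Delta(A)$. It has \emph{finite memory} if it is computed by a finite set~$M$ with an initial value~$m_0$, an update function $\upd:M\times S\times A\to M$, and a next-action function $\nxt:M\times S_{\ma}\to\Delta(A)$. It is \emph{randomized memoryless} if $|M|=1$. We write $\Sigma$ and $\Sigma^{FM}$ for the sets of all strategies and of finite-memory strategies. The sets $\Pi$ and $\Pi^{FM}$ for player~$\mi$ are defined in the same way. His \emph{memoryless} strategies are the maps $\pi:S_{\mi}\to A$, and they form the finite set~$\Pi^{PM}$. Strategies $\sigma,\tau$ and an initial state~$s$ induce a probability measure $\Prob_s^{\sigma,\tau}$ on plays.

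For $\sigma\in\Sigma^{FM}$ and $\pi\in\Pi^{PM}$, the Markov chain $\GG_{\sigma,\pi}$ has state space $S\times M$. At $(s,m)$ the action~$a$ is drawn from $\nxt(m,s)$ if $s\in S_{\ma}$, and is $\pi(s)$ otherwise. The chain moves to $(s',\upd(m,s,a))$, where $s'$ is drawn from $\delta(s,a)$.

\defn{Objectives.}
An \emph{objective} is a Borel set $\Omega\subseteq S^\omega$. A play, or a run of $\GG_{\sigma,\pi}$, is \emph{winning} if its sequence of game states is in~$\Omega$. The objective is \emph{prefix-independent} if adding or removing a finite prefix does not affect membership. It is \emph{shuffle-closed} if every interleaving of two sequences of~$\Omega$ is in~$\Omega$. The two properties together imply the following.
\begin{itemize}
\item[(S)] If the positions of $\rho\in S^\omega$ are split into finitely many classes, and each infinite class spells a sequence of~$\Omega$, then $\rho\in\Omega$.
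\end{itemize}
Indeed, remove a prefix that contains the finite classes, and merge the other classes one at a time.

Given rewards $\rwd:S\to\mathbb{R}^k$, the objective $\MeanInf$ consists of the sequences $s_0s_1\dots$ such that
\[
\liminf_{n\to\infty}\frac1n\sum_{i<n}\rwd_j(s_i)\ge 0\qquad\text{for } j=1,\dots,k.
\]
The objective $\MeanSup\supseteq\MeanInf$ is defined with $\limsup$ instead. Both are prefix-independent. A sequence is in $\MeanInf$ if and only if for each $\varepsilon>0$ there is a constant~$c$ such that, for all~$n$, its first~$n$ rewards sum to at least $-\varepsilon n-c$ in every dimension. Such bounds add up, so $\MeanInf$ is shuffle-closed.

\defn{Value problems.}
The \emph{finite-memory value} of a state~$s$, and the value of a memoryless strategy~$\pi$ at~$s$, are
\[
v(s)=\sup_{\sigma\in\Sigma^{FM}}\ \inf_{\tau\in\Pi^{FM}}\Prob_s^{\sigma,\tau}(\Omega),
\qquad
v_\pi(s)=\sup_{\sigma\in\Sigma^{FM}}\Prob_s^{\sigma,\pi}(\Omega).
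\]
The \emph{value problem} asks whether $v(s)\ge\lambda$. The \emph{value-strategy problem} asks whether some $\sigma\in\Sigma^{FM}$ has $\Prob_s^{\sigma,\tau}(\Omega)\ge\lambda$ for all $\tau\in\Pi^{FM}$. Each problem has a variant in which $\tau$ ranges over~$\Pi$.

\defn{Standard facts.}
We use the polynomial-time solvability of linear programs and the following facts.
\begin{itemize}
\item[(F1)] Let $\Omega$ be prefix-independent, and let $w(x)$ be the winning probability from state~$x$ of a finite or countable Markov chain. Then $w(x)$ is the expectation of~$w$ after one step from~$x$. Along almost every run $x_0x_1\dots$, the sequence $w(x_n)$ tends to~$1$ if the run is winning, and to~$0$ otherwise. This is L\'evy's zero-one law~\cite{Wil91}, since $w(x_n)=\Prob(\Omega\mid x_0,\dots,x_n)$.
\item[(F2)] Almost every run of a finite Markov chain enters a closed recurrent set, and its state frequencies converge to the unique stationary distribution of that set. Stationary distributions vanish on transient states~\cite{Put94}.
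\item[(F3)] In a finite MDP, the maximal probabilities of reaching a given set are computable in polynomial time, and one pure memoryless strategy attains them from all states~\cite{BK08}.
\end{itemize}
For mean-payoff objectives in finite chains, the convergence in~(F1) already follows from~(F2).

\section{Half-Memoryless Result by Moving Tokens}\label{sec:half}

In this section $\Omega$ is prefix-independent and shuffle-closed. We name the states of player~$\mi$ by $1,\dots,d$, and identify a memoryless strategy~$\pi$ with the word $\pi(1)\cdots\pi(d)\in A^d$.

\para{Active and parked words.}
A \emph{tree} is a map~$t$ that assigns an action to every word over~$A$ of length less than~$d$. A word $\pi\in A^d$ \emph{deviates} from~$t$ at~$j$ if
\[
\pi(j)\neq t\big(\pi(1)\cdots\pi(j-1)\big).
\]
Exactly one word never deviates, and we call it \emph{active}. Every other word~$\pi$ is \emph{parked} at the state $\park_t(\pi)$, defined as the last~$j$ at which it deviates.

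\begin{lemma}\label{lem:tree}
For every tree~$t$, state $j\in S_{\mi}$, and action~$a$, there is a tree $t[j,a]$ whose active word plays~$a$ at~$j$, and which either equals~$t$ or differs from it by an exchange at~$j$: the active word becomes parked at~$j$, a word parked at~$j$ becomes active, and all other words stay parked where they were.
\end{lemma}

\begin{proof}
Let $\pi$ be active in~$t$, let $u=\pi(1)\cdots\pi(j-1)$, and let $b=\pi(j)=t(u)$. Obtain $t[j,a]$ from~$t$ by setting the value at~$u$ to~$a$. If $a=b$, nothing changes. Otherwise, the only effect is that the words starting with~$ub$ gain a deviation at~$j$, and the words starting with~$ua$ lose one. None of these words deviates before~$j$, and those that deviate after~$j$ stay parked where they were. This leaves exactly one word in each group. In the first group it is~$\pi$, which becomes parked at~$j$. In the second it is a word that was parked at~$j$ and becomes active.
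\end{proof}

\para{Illustration.}
Let $d=2$, $A=\{0,1\}$, and $t\equiv0$. Then $00$ is active, $10$ is parked at state~$1$, and $01$ and $11$ are parked at state~$2$. If player~$\mi$ plays action~$1$ at state~$2$, then $01$ takes over from~$00$. If he next plays action~$1$ at state~$1$, then $10$ takes over from~$01$.

\begin{lemma}\label{lem:lift}
Let a strategy $\sigma_\pi\in\Sigma^{FM}$ be given for each $\pi\in\Pi^{PM}$. Then there are $\sigma^*\in\Sigma^{FM}$ and $\pi^*\in\Pi^{PM}$ such that, for all $s\in S$ and $\tau\in\Pi$,
\[
\Prob_s^{\sigma^*,\tau}(\Omega)\ \ge\ \Prob_s^{\sigma_{\pi^*},\pi^*}(\Omega).
\]
\end{lemma}

\begin{proof}
We may assume that all $\sigma_\pi$ have the same memory set~$M$ and initial value~$m_0$. Let $C_\pi$ be the Markov chain $\GG_{\sigma_\pi,\pi}$, and let $w_\pi(s,m)$ be the winning probability from $(s,m)$ in~$C_\pi$.

\para{The initial configuration.}
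A \emph{configuration} consists of a tree~$t$ and a memory value $m_\pi\in M$ for each word~$\pi$. Its \emph{reserve} is
\[
\sum_{\pi\text{ parked in }t} w_\pi\big(\park_t(\pi),m_\pi\big).
\]
Among the finitely many configurations, choose one with the largest reserve~$R$, and let $\pi^*$ be its active word. The reserve does not involve $m_{\pi^*}$, so we take $m_{\pi^*}=m_0$.

\para{The strategy.}
The memory of~$\sigma^*$ is a configuration, initially the one just chosen. Round~$n$ proceeds as follows.
\begin{itemize}
\item If $s_n\in S_{\ma}$, let $p_n$ be the active word. The action~$a_n$ is drawn as $\sigma_{p_n}$ prescribes at~$s_n$ with memory~$m_{p_n}$.
\item If $s_n\in S_{\mi}$ and player~$\mi$ plays~$a_n$, replace $t$ by $t[s_n,a_n]$. Let $p_n$ be the active word of the new tree, so that $p_n(s_n)=a_n$.
\end{itemize}
In both cases $m_{p_n}$ is then updated on $(s_n,a_n)$ as in~$\sigma_{p_n}$.

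\para{Tokens.}
Fix $s$ and~$\tau$. We view each word~$\pi$ as a token on~$C_\pi$. It stands at $(\park_t(\pi),m_\pi)$ if $\pi$ is parked, and at $(s_n,m_\pi)$ if $\pi$ is active. Let $X_n^\pi$ be its place at the start of round~$n$. By Lemma~\ref{lem:tree}, replacing the tree displaces no token, because the exchange happens at the current state. Hence only token~$p_n$ moves in round~$n$. Conditionally on the history, including~$a_n$ if $s_n\in S_{\mi}$, it makes one step with the transition probabilities of~$C_{p_n}$. Thus the states~$s_n$ with $p_n=\pi$ form a sequence~$\rho^\pi$ that lists the game states along the trajectory of token~$\pi$.

By induction on its length, a finite path of~$C_\pi$ from~$X^\pi_0$ is a prefix of this trajectory with at most the probability it has in~$C_\pi$. A null set of runs of~$C_\pi$ is covered by cylinders of arbitrarily small total probability, so the trajectory almost surely avoids it. Therefore (F1) applies to the tokens: almost surely, for every token~$\pi$ that moves infinitely often,
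\begin{equation}\label{eq:limit}
w_\pi(X_n^\pi)\ \longrightarrow\ \ind[\rho^\pi\in\Omega].
\end{equation}

\para{The sum of the winning probabilities.}
Let $\Phi_n=\sum_\pi w_\pi(X_n^\pi)$. By~(F1), a move preserves this sum in expectation, so
\begin{equation}\label{eq:mean}
\mathbb{E}[\Phi_n]=\Phi_0=w_{\pi^*}(s,m_0)+R.
\end{equation}
The terms with $\pi\ne p_n$ add up to the reserve of a configuration, so
\begin{equation}\label{eq:reserve}
\Phi_n\le w_{p_n}(X_n^{p_n})+R.
\end{equation}
Almost surely each term of~$\Phi_n$ converges, either by~\eqref{eq:limit} or because its token stops. Let $\Phi_\infty$ be the limit of the sum. By~\eqref{eq:reserve} we have $\Phi_\infty\le1+R$. If the play is not winning, then by~(S) some token~$\pi$ moves infinitely often and has $\rho^\pi\notin\Omega$. Along the rounds with $p_n=\pi$, \eqref{eq:limit} and~\eqref{eq:reserve} then give $\Phi_\infty\le R$. Hence $\Phi_\infty\le\ind_\Omega+R$ almost surely. By~\eqref{eq:mean} and bounded convergence,
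\[
w_{\pi^*}(s,m_0)+R=\mathbb{E}[\Phi_\infty]\le\Prob_s^{\sigma^*,\tau}(\Omega)+R.\qedhere
\]
\end{proof}

We obtain~\cite[Theorem~1]{CD16} by taking best responses for the~$\sigma_\pi$.

\begin{theorem}\label{theo:general}
Let $\Omega$ be prefix-independent and shuffle-closed. There is $\pi^*\in\Pi^{PM}$ such that, for all states~$s$,
\begin{equation}\label{eq:det}
\sup_{\sigma\in\Sigma^{FM}}\inf_{\tau\in\Pi}\Prob_s^{\sigma,\tau}(\Omega)
= v(s)
=\inf_{\tau\in\Pi^{FM}}\sup_{\sigma\in\Sigma^{FM}}\Prob_s^{\sigma,\tau}(\Omega)
=\min_{\pi\in\Pi^{PM}}v_\pi(s)
= v_{\pi^*}(s).
\end{equation}
If all the suprema $v_\pi(s)$ are attained, then one finite-memory strategy of player~$\ma$ wins with probability at least $v(s)$ from every state~$s$ against every $\tau\in\Pi$.
\end{theorem}

\begin{proof}
For any objective and any $\pi^*\in\Pi^{PM}$, each term of~\eqref{eq:det} is at most the next. Given $\varepsilon>0$, choose strategies $\sigma_\pi\in\Sigma^{FM}$ with $\Prob_s^{\sigma_\pi,\pi}(\Omega)\ge v_\pi(s)-\varepsilon$ for all~$s$. This is possible because a strategy can remember the initial state. Lemma~\ref{lem:lift} gives $\pi^*$ such that the first term of~\eqref{eq:det} is at least $v_{\pi^*}(s)-\varepsilon$ for all~$s$. As $\Pi^{PM}$ is finite, the same~$\pi^*$ serves for arbitrarily small~$\varepsilon$, which proves~\eqref{eq:det}. If the suprema are attained, take $\varepsilon=0$ and use the strategy~$\sigma^*$ of the lemma.
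\end{proof}

\section{Generalized Mean-Payoff Objectives with Finite Memory}\label{sec:fin}

We first compute $v_\pi$ for a fixed memoryless strategy~$\pi$, which is a problem on MDPs, and then return to games.

\subsection{The finite-memory value in MDPs}

\para{Key ideas.}
As in~\cite{CD16,KS88}, the long-run frequencies in a closed recurrent set form a flow with connected support. Conversely, such a flow is realized by playing actions in proportion to it.

\begin{lemma}\label{lem:mdp}
Let $\pi\in\Pi^{PM}$. The function $v_\pi$ is the same for $\MeanInf$ and $\MeanSup$. It is computable in polynomial time, and one randomized memoryless strategy attains it from all states.
\end{lemma}

\begin{proof}
Let $E_0$ be the set of pairs $(s,a)$ with $s\in S_{\ma}$ or $a=\pi(s)$. For $f:E_0\to\mathbb{R}_{\ge0}$, write $f(s)=\sum_a f(s,a)$. We call $f$ a \emph{good flow} if
\begin{align}
f(s')&=\sum_{(s,a)\in E_0}f(s,a)\,\delta(s,a)(s')\quad\text{for all }s'\in S,\label{eq:flow}\\
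\sum_{s\in S} f(s)\,\rwd(s)&\ge0\quad\text{in every dimension.}\label{eq:good}
\end{align}
A set $E\subseteq E_0$ defines an undirected graph on~$S$ that joins $s$ to its $a$-successors for each $(s,a)\in E$. Two pairs of~$E$ are in the same \emph{block} if their states are in the same connected component.

\para{The algorithm.}
Start with $E=E_0$. A \emph{witness} for $e\in E$ is a good flow that is positive on~$e$ and whose support lies in the block of~$e$. While some pair has no witness, delete it and recompute the blocks. Good flows can be scaled, so we may require $f(e)\ge1$, and each test is a linear program. There are $O(|E_0|^2)$ tests. Let $T$ be the set of states of the surviving pairs.

\para{Player $\ma$ wins almost surely from~$T$.}
Let $K$ be a final block and $T_K$ the set of states of its pairs. Adding one witness for each pair of~$K$ gives a good flow~$f$ with support exactly~$K$. At $s\in T_K$, play~$a$ with probability $f(s,a)/f(s)$. By~\eqref{eq:flow}, the resulting chain stays in~$T_K$ and has a stationary distribution proportional to $(f(s))_{s\in T_K}$. So it has no transient state, and, being connected, it is a single closed recurrent set. By~(F2) and~\eqref{eq:good}, the average reward almost surely converges to a nonnegative vector. The sets~$T_K$ partition~$T$, so this defines one randomized memoryless strategy on~$T$.

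\para{Almost every winning play visits~$T$.}
Let $\sigma\in\Sigma^{FM}$, and let $B$ be a closed recurrent set of~$\GG_{\sigma,\pi}$. Let $f(s,a)$ be the probability, under the stationary distribution of~$B$, of being at game state~$s$ and playing~$a$. Stationarity gives~\eqref{eq:flow}. By~(F2), the average reward of almost every run that enters~$B$ converges to $\sum_s f(s)\,\rwd(s)$. So these runs violate both objectives unless $f$ is good. Suppose that $f$ is good. Since $B$ is strongly connected, the support of~$f$ lies in a single block as long as it is contained in~$E$. Then $f$ is a witness for every pair of its support, so none of these pairs is ever deleted. Hence the game states of~$B$ belong to~$T$.

\smallskip
It follows that, for both objectives, $v_\pi(s)$ is the maximal probability of reaching~$T$ from~$s$ against~$\pi$. By~(F3) it is computable in polynomial time. It is attained by the strategy of~(F3) outside~$T$ together with the above strategy on~$T$.
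\end{proof}

\subsection{The finite-memory value in stochastic games}

The next two statements are Theorems~4 and~5 of~\cite{CD16}.

\begin{theorem}\label{theo:mp}
For $\Omega\in\{\MeanInf,\MeanSup\}$, the equalities~\eqref{eq:det} hold for some $\pi^*\in\Pi^{PM}$ and all states~$s$. Moreover, one finite-memory strategy of player~$\ma$ wins with probability at least $v(s)$ from every state~$s$ against every $\tau\in\Pi$.
\end{theorem}

\begin{proof}
For $\MeanInf$, apply Theorem~\ref{theo:general} and Lemma~\ref{lem:mdp}. The strategy obtained also ensures $\MeanSup\supseteq\MeanInf$ with probability at least $v_{\pi^*}(s)$, a number that is the same for both objectives. So for $\MeanSup$ too the first term of~\eqref{eq:det} is at least the last, and all terms are equal.
\end{proof}

\begin{theorem}\label{theo:conp}
For stochastic games with objective $\MeanInf$ or $\MeanSup$ and finite-memory strategies for player~$\ma$, the value problem and the value-strategy problem are coNP-complete. This holds whether or not player~$\mi$ is restricted to finite memory, and also for the fixed threshold $\lambda=1$.
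\end{theorem}

\begin{proof}
{\em Upper bound.}
By Theorem~\ref{theo:mp}, each of these problems has a negative answer if and only if $v_\pi(s)<\lambda$ for some $\pi\in\Pi^{PM}$. By Lemma~\ref{lem:mdp}, such a~$\pi$ can be checked in polynomial time.

\para{Lower bound.}
We use the reduction of~\cite{VCDHRR15} from unsatisfiability of 3-CNF formulas. At the initial state~$q$, player~$\ma$ moves to a clause. Player~$\mi$ then moves to a literal of that clause, and the play returns to~$q$. There is one dimension for each variable and one for its negation. The state of a literal~$\ell$ has reward $1$ in dimension~$\ell$ and $-1$ in dimension~$\neg\ell$. All other rewards are~$0$.

If the formula has a satisfying assignment, let $\pi$ pick a true literal in each clause. The total reward over the dimensions of the false literals drops by~$1$ every three steps. So no play satisfies $\MeanInf$, and $v_\pi(q)=0$ for both objectives by Lemma~\ref{lem:mdp}.

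If the formula is unsatisfiable, every $\pi\in\Pi^{PM}$ picks opposite literals in some two clauses. By alternating between these clauses, player~$\ma$ keeps all sums of rewards bounded, so $v_\pi(q)=1$. By Theorem~\ref{theo:mp}, $v(q)=1$ if the formula is unsatisfiable, and $v(q)=0$ otherwise.
\end{proof}

\begin{remark}\label{rem:visible}
In the formal definitions of~\cite{CD16} strategies read only states, while the strategy built there for Theorem~1 reads the actions of player~$\mi$. This makes no difference when the next state reveals his action, as in the model with separate probabilistic states described in the introduction of~\cite{CD16}. In that case Theorems~\ref{theo:mp} and~\ref{theo:conp} also hold for strategies that read only states, since with memoryless~$\sigma_\pi$ the strategy~$\sigma^*$ needs only the states and his actions.

With hidden actions, Theorem~\ref{theo:mp} is false. At a state~$s$, let action~$a$ of player~$\mi$ lead to~$u$ with probability~$\frac12$, and let action~$b$ lead to~$u$ with probability~$\frac13$. Otherwise both lead to~$u'$. From $u$ and~$u'$, player~$\ma$ moves to $x$ or~$y$, and the play returns to~$s$. The reward is $(r,-r)$, where $r(u)=6$, $r(x)=-3$, $r(y)=-2$, and $r=0$ elsewhere. Player~$\ma$ wins almost surely against~$a$ by always choosing~$x$, and against~$b$ by always choosing~$y$. So $\min_\pi v_\pi(s)=1$.

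Now fix a finite-memory strategy that reads only states. Its Markov chains against~$a$ and against~$b$ have the same graph, hence the same closed recurrent sets. A set that contains~$y$ is losing against~$a$, and any other is losing against~$b$. Player~$\mi$ can track her memory and play in each set the action that defeats it. The finite-memory value of this hidden-action game is therefore~$0$. We make no claim on the complexity of such games.
\end{remark}

\section{Half-Memoryless Result with Infinite Memory}\label{sec:inf}

For $\MeanInf$ under arbitrary strategies,~\cite{CD16} quotes the theorem of Gimbert and Kelmendi~\cite{GK23}. Our argument also proves that theorem for the objectives considered here.

\begin{theorem}
If $\Omega$ is prefix-independent and shuffle-closed, there is $\pi^*\in\Pi^{PM}$ such that, for all states~$s$,
\[
\sup_{\sigma\in\Sigma}\inf_{\tau\in\Pi}\Prob_s^{\sigma,\tau}(\Omega)=\sup_{\sigma\in\Sigma}\Prob_s^{\sigma,\pi^*}(\Omega).
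\]
\end{theorem}

\begin{proof}
Every strategy is computed with the countable memory $M=(SA)^*$. In the proof of Lemma~\ref{lem:lift}, let $R$ be the supremum of the reserves, and start from a configuration with reserve at least $R-\varepsilon$. Then~\eqref{eq:mean} becomes $\mathbb{E}[\Phi_n]\ge w_{\pi^*}(s,m_0)+R-\varepsilon$, and nothing else changes. So the lemma holds with $\Sigma$ in place of~$\Sigma^{FM}$, up to an error~$\varepsilon$. We conclude as in Theorem~\ref{theo:general}, with $2\varepsilon$ in place of~$\varepsilon$.
\end{proof}

\section{Conclusion}

We proved that stochastic games with generalized mean-payoff objectives are coNP-complete under finite-memory strategies, without subgame-perfect strategies and without induction on the game. One extremal choice, a configuration with the largest reserve, gives the optimal strategies of both players. Its active word is the strategy of player~$\mi$, and the configuration itself is the initial memory of player~$\ma$. We do not know whether the argument can be adapted to give singly exponential memory.

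\end{document}
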